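\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Tt}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\bs}{\boldsymbol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title{Counting rational approximations with chosen numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

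\begin{document}

\begin{abstract}
We count the primes $p\leq Q$ with $|x-u_p/p|\leq c/p$, for almost all $x$, when $u_p$ is $\lfloor\beta p^2\rfloor$ or $\lfloor\beta p\pi(p)\rfloor$ modulo $p$. For every irrational $\beta$ we obtain an explicit main term, and an error term as in the law of the iterated logarithm. This proves a conjecture of Hauke and Kowalski. We also treat quadratic polynomials in $\pi(p)$, for which there are infinitely many solutions whatever the irrational $\beta$, and we prove Kurzweil's theorem along the squares.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that one numerator $u_p\in\{0,\ldots,p-1\}$ has been prescribed for each prime $p$. Hauke and Kowalski~\cite{HK} asked how well the fractions $u_p/p$ approximate a typical real number. For $c>0$ and $x\in[0,1]$, put
\[
\cN(Q,x)=\Bigl|\Bigl\{p\leq Q\,\mid\,\Bigl|x-\frac{u_p}{p}\Bigr|\leq\frac cp\Bigr\}\Bigr|,
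\]
and let $\cA(\bs u)$ be the set of $x$ for which $\cN(Q,x)$ is unbounded for every $c>0$. For random numerators, they proved that $\cN(Q,x)\sim2c\log\log Q$ almost surely. They also studied the explicit sequences $\bs a(\beta)$ and $\bs b(\beta)$ given by
\[
a_p=\lfloor\beta pn_p\rfloor\pmod p,\qquad b_p=\lfloor\beta p^2\rfloor\pmod p,
\]
where $n_p=\pi(p)$. Their main theorem~\cite[Th.\,1.7]{HK} states that $\cA(\bs a(\beta))$ and $\cA(\bs b(\beta))$ have measure $1$ when $\beta$ is \emph{intermittently badly approximable}. Such numbers form a null set, which contains the badly approximable numbers. In~\cite[Remark 1.10]{HK} they conjectured that, for badly approximable $\beta$ and $c<1/2$, both sequences obey the same asymptotic formula as random ones. They also asked what happens for polynomials of higher degree.

Our first statement settles the conjecture. Let $q_1<q_2<\cdots$ be the denominators of the convergents of $\beta$.

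\begin{theorem}\label{th-bad}
Let $\beta$ be badly approximable or, more generally, an irrational number with $q_{l+1}\leq q_l\log q_l$ for all large $l$. Let $c>0$. For both $\bs a(\beta)$ and $\bs b(\beta)$, and for almost all $x$, we have
\begin{equation}\label{eq-bad}
\cN(Q,x)=2c\log\log Q+O_x\bigl(\sqrt{\log\log Q\cdot\log\log\log\log Q}\bigr).
\end{equation}
\end{theorem}

The hypothesis on $\beta$ can be removed altogether, provided that the main term is adjusted. We treat at the same time the sequence $\bs d(\beta)$ given by
\[
d_p=\lfloor\beta pf(n_p)\rfloor\pmod p,
\]
where $f\in\Zz[X]$ is any fixed polynomial of degree $2$.

\begin{definition}[Windows]
We refer to the three sequences as cases (a), (b) and (d). The \emph{window} of a real number $q\geq3$ is the interval
\[
W(q)=\begin{cases}[q,\ q\log q]&\text{in case (a)},\\ [q/\log q,\ q\log q]&\text{in case (b)},\\ [q^{1/2},\ q]&\text{in case (d)}.\end{cases}
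\]
We let $L(Q)$ be the sum of $1/p$ over the primes $p\leq Q$ that lie in at least one of the windows $W(q_l)$.
\end{definition}

\begin{theorem}\label{th-main}
Let $\beta$ be any irrational number, let $c>0$, and let $\bs u$ be one of $\bs a(\beta)$, $\bs b(\beta)$, $\bs d(\beta)$. If $L(Q)$ is bounded, then $\cN(Q,x)$ is bounded for almost all $x$. Otherwise, for almost all $x$,
\[
\cN(Q,x)=2cL(Q)+O_x\bigl(\sqrt{L(Q)\log\log L(Q)}\bigr)\qquad(Q\to+\infty),
\]
and in particular $\cA(\bs u)$ has measure $1$.
\end{theorem}

The next result determines the size of the error term. We write GRH for the Riemann Hypothesis for Dirichlet $L$-functions.

\begin{theorem}\label{th-sharp}
In the setting of Theorem~\ref{th-main}, assume that $L(Q)\to+\infty$, and put
\[
\ell_\pm(x)=\limsup_{Q\to+\infty}\frac{\pm(\cN(Q,x)-2cL(Q))}{\sqrt{4cL(Q)\log\log L(Q)}}.
\]

\emph{(1)} In cases \emph{(a)} and \emph{(d)}, we have $\ell_+=\ell_-=1$ almost everywhere, and $(\cN(Q,\cdot)-2cL(Q))/\sqrt{2cL(Q)}$ converges in law to a standard Gaussian. Under GRH, the same holds in case \emph{(b)}.

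\emph{(2)} In case \emph{(b)}, we have unconditionally $\ell_\pm=1+O(\sqrt c)$ almost everywhere, with an absolute implied constant. In particular, the error term in Theorem~\ref{th-main} is optimal for all sufficiently small $c$.
\end{theorem}

Under the hypothesis of Theorem~\ref{th-bad} the windows cover all large primes, so that theorem follows from Theorem~\ref{th-main} and the Mertens formula. If $\beta$ is intermittently badly approximable, the windows cover $[q,q^{1+\delta}]$ for some $\delta>0$ and arbitrarily large $q$, and we recover~\cite[Th.\,1.7]{HK}. In case (d), each window alone contributes $\log2+o(1)$ to $L$. Hence, unlike in degree $1$, no Diophantine condition is needed.

\begin{corollary}
The set $\cA(\bs d(\beta))$ has measure $1$ for every irrational $\beta$. If $q_{l+1}\leq q_l^2$ for all large $l$, then \eqref{eq-bad} holds for $\bs d(\beta)$. By Roth's Theorem, this includes all real algebraic irrationals.
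\end{corollary}

\begin{remark}
(1) The main term cannot be $2c\log\log Q$ for all $\beta$ of Diophantine exponent $1$. If $q_{l+1}=q_l(\log q_l)^{A+o(1)}$ with $A\geq2$, then $L(Q)/\log\log Q$ tends to $1/A$ in case (a) and to $2/A$ in case (b).

(2) Without GRH, we do not obtain the exact constant in case (b), nor a lower bound for $\ell_\pm$ when $c$ is large. A proof of GRH has been announced (see~\cite{Liu}). We have not checked it, and so we keep the hypothesis explicit. It enters only in Section~\ref{ssec-grh}.

(3) We do not treat polynomials in $n_p$ of degree at least $3$, or polynomials in $p$ of degree at least $2$. That part of the question in~\cite{HK} is left open.
\end{remark}

These problems belong to twisted Diophantine approximation, and the proofs apply unchanged to the inequalities $\|\beta h_p-x\|\leq c/p$ with $h_p=n_p$, $p$ or $f(n_p)$. For the sequence $(n\beta)$, the zero-one law of Kurzweil~\cite{K55} was extended to all irrationals by Fuchs and Kim~\cite{FK}; their criterion decides the measure of $\cA(\bs a(\beta))$. Chaika and Constantine~\cite{CC} proved counting asymptotics for $(n\beta)$ under Diophantine conditions, which come close to the main term of Theorem~\ref{th-bad} in case (a). The closest work on $(p\beta)$ after~\cite{HK} is that of Hauke~\cite{H26}. It proves Kurzweil's zero-one law along the primes for badly approximable $\beta$, but gives no asymptotic count. For arbitrary integer sequences and almost all $\beta$, see Hauke and Ram\'irez~\cite{HR}.

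Hauke~\cite{H26} asks whether Kurzweil's law holds along the squares for badly approximable $\beta$. One of our lemmas, combined with a theorem of Heath-Brown~\cite{HB}, shows that it does.

\begin{theorem}\label{th-squares}
Assume that $\|q\beta\|\gg q^{-5/4}$ for all integers $q\geq1$. If $\psi$ is positive and non-increasing with $\sum\psi(n)=+\infty$, then for almost all $x$ there are infinitely many $n$ with $\|\beta n^2-x\|\leq\psi(n)$.
\end{theorem}

We outline the proof of Theorem~\ref{th-main}. Far from the windows, the intervals around $u_p/p$ pile up near the multiples of some $1/q_l$, and a typical $x$ misses them. Inside the windows, we reveal the binary digits of $x$ successively, and compare $\cN(Q,x)$ with a sum of conditional probabilities. In case (b), computing these exactly would require primes in very sparse Bohr sets. Two weaker facts suffice: a sieve majorant bounds the probabilities at short range, and Vinogradov's estimate evaluates them at long range.

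Several ingredients are borrowed. Overlaps in case (b) are bounded by the sieve on Bohr sets, as in~\cite{HK,H26}. The equidistribution of sieve weights is modelled on Friedlander's work on short intervals~\cite{F}. In case (d) we use Hooley's $\Delta$-function~\cite{Ho} and, like Heath-Brown~\cite{HB}, divisor sums in progressions. Approximating block sums by martingales is classical (see~\cite{PS}).

\subsection*{Notation}
We write $\Tt=\Rr/\Zz$, $\lambda$ for its Lebesgue measure, $\|x\|$ for the distance from $x$ to $\Zz$, and $e(x)=e^{2\pi ix}$. Conditional expectation with respect to the dyadic arcs of length $2^{-i}$ is denoted by $\E_i$. The divisor function is $\tau$, and $\tau^*(X)=\max_{n\leq X}\tau(n)$. Implied constants may depend on $\beta$, $c$ and $f$, unless they are said to be absolute.

\section{Preliminaries}

We first state the standard results that we use.

\begin{proposition}\label{pr-quoted}
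The following hold with absolute implied constants.

\emph{(1)} For $y\geq2$ and $h\geq1$, we have $|\{p\leq y\mid p+h\text{ is prime}\}|\ll\frac{h}{\varphi(h)}\frac{y}{(\log y)^2}$.

\emph{(2)} For $D\geq2$, there are real numbers $\gamma_d$, vanishing for $d>D$, with $\gamma_1=1$, $|\gamma_d|\leq1$, $\sum_{d\mid n}\gamma_d\geq0$ for all $n$, and $\sum\gamma_d/d\ll1/\log D$.

\emph{(3)} If $(a,m)=1$, $|\alpha-a/m|\leq m^{-2}$ and $y\geq2$, then
\[
\sum_{n\leq y}\Lambda(n)e(\alpha n)\ll(ym^{-1/2}+y^{4/5}+(ym)^{1/2})(\log y)^4.
\]

\emph{(4)} If $\phi$ is multiplicative with $0\leq\phi\leq\tau$, and if $(b,k)=1$, $2\leq z^{1/10}\leq y\leq z$ and $k\leq y^{9/10}$, then
\[
\sum_{\substack{z-y<n\leq z\\ n\equiv b\ (\mathrm{mod}\ k)}}\phi(n)\ll\frac{y}{\varphi(k)\log z}\exp\Bigl(\sum_{p\leq z}\frac{\phi(p)}p\Bigr).
\]
\end{proposition}

For (1) and (2) see~\cite[Ch.\,6]{IK}. Part (3) is Vaughan's form of Vinogradov's estimate~\cite[Ch.\,25]{D}, and (4) is Shiu's theorem~\cite{Sh}.

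\begin{proposition}\label{pr-mart}
Let $S_n=Y_1+\cdots+Y_n$ be a martingale with mean $0$.

\emph{(1)} Assume that $|Y_t|\leq1$, and that the sum of the conditional variances of $Y_1,\ldots,Y_n$ is almost surely asymptotic to a deterministic sequence $M_n\to+\infty$. Then $\limsup\pm S_n/\sqrt{2M_n\log\log M_n}=1$ almost surely, and $S_n/\sqrt{M_n}$ converges in law to a standard Gaussian.

\emph{(2)} If $|Y_t|\leq y_t$ for constants $y_t$, then $\max_{m\leq n}|S_m|\geq z$ has probability at most $2\exp(-z^2/(2\sum_{t\leq n}y_t^2))$.
\end{proposition}

For (1) see~\cite{St} and~\cite[Cor.\,3.1]{HH}. Part (2) is the maximal form of the Azuma--Hoeffding inequality.

In the next two lemmas, $q$ is any convergent denominator of $\beta$. Recall that
\begin{equation}\label{eq-cf}
\|h\beta\|\geq\frac1{2q}\qquad(1\leq h<q).
\end{equation}

\begin{lemma}\label{lm-bohr}
For any integer $g\geq1$ and any $X,\delta>0$, we have
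\[
|\{1\leq h\leq X\,\mid\, g\text{ divides }h,\ \|h\beta\|\leq\delta\}|\ll\frac{\delta X}g+\frac Xq+\delta q.
\]
\end{lemma}

\begin{proof}
We may assume that the set is not empty. Consider the points $(h,a)\in g\Zz\times\Zz$ with $|h|\leq X$ and $|h\beta-a|\leq\delta$. If they are not collinear, Pick's formula shows that there are $O(\delta X/g)$ of them. Otherwise they are multiples of one vector $(h_0,a_0)\in\Zz^2$ with $h_0\geq1$. At most $\min(X/h_0,\delta/\|h_0\beta\|)$ of them then have $h\geq1$, and this is at most $X/q+2\delta q$ by \eqref{eq-cf}.
\end{proof}

Let $\Delta(h)$ be the largest number of divisors of $h$ in an interval $(y,ey]$. We have $\tau(h)\ll\Delta(h)\log2h$ and $\Delta(gh)\leq\tau(g)\Delta(h)$.

\begin{lemma}\label{lm-delta}
For $X$ large and $X^{-2/3}\leq\delta\leq1$, we have
\[
\sum_{\substack{h\leq X\\\|h\beta\|\leq\delta}}\Delta(h)\ll(\log X)^{2/3}\Bigl(\delta X+\tau^*(X)\Bigl(\frac Xq+\delta q\Bigr)\Bigr).
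\]
\end{lemma}

\begin{proof}
Put $\phi_t(n)=|\sum_{d\mid n}d^{it}|$. The function $v\mapsto\int_{-1}^1(1-|t|)e^{itv}dt$ is non-negative, and is $\gg1$ for $|v|\leq1$. This gives Hooley's inequality $\Delta(n)\ll\int_0^1\phi_t(n)dt$. We also have $\phi_t(p)\leq\frac32+\frac12\cos(t\log p)$ and, for $0<t\leq1$,
\[
\sum_{p\leq z}\frac{\cos(t\log p)}p=\log\Bigl|\zeta\Bigl(1+\frac1{\log z}+it\Bigr)\Bigr|+O(1)\leq\log\frac1t+O(1).
\]
Under the conditions of Proposition~\ref{pr-quoted} (4), integration over $t$ therefore gives
\begin{equation}\label{eq-shiu}
\sum_{\substack{z-y<n\leq z\\ n\equiv b\ (\mathrm{mod}\ k)}}\Delta(n)\ll\frac y{\varphi(k)}(\log z)^{1/2}.
\end{equation}

By Dirichlet's Theorem, choose coprime $a,m$ with $1\leq m\leq(X/\delta)^{1/2}$ and $\eta=|m\beta-a|\leq(\delta/X)^{1/2}$. Let $T=\min(X/m,\delta/\eta)$. Then $T\geq(\delta X)^{1/2}\geq X^{1/6}$, and $T\leq X/q+2\delta q$ by \eqref{eq-cf}. For $h$ in the sum, let $b$ be the integer nearest to $h\beta$, and put
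\[
s=ah-mb=m(h\beta-b)-h(m\beta-a).
\]
We have $|s|\leq m\delta+X\eta\leq2\delta X/T$. Once $s$ is fixed, $h$ lies in an interval of length $\min(X,2m\delta/\eta)\leq2mT$, and $ah\equiv s\pmod m$. Put $g=(s,m)$ and $k=m/g$. Then $h=gn$, where $n$ lies in a fixed reduced class modulo $k$ and in a subinterval of $[1,X]$ of length at most $2kT$. We apply \eqref{eq-shiu} with $y=3kT$ and a suitable $z\in[y,3X]$, which is allowed since $T\geq X^{1/6}$. The contribution of $s$ is thus
\[
\ll\tau((s,m))\,T(\log X)^{1/2}\log\log X.
\]
Finally, $\sum_{|s|\leq S}\tau((s,m))\leq\tau(m)+2S\sum_{d\mid m}1/d\ll\tau^*(X)+S\log\log X$. Taking $S=2\delta X/T$ gives the result.
\end{proof}

\begin{lemma}\label{lm-dyadic}
Let $\sigma$ be a finite positive measure on $\Tt$, let $R=2^i\geq2$, and let $K\geq4R$ be an integer. For a dyadic arc $U$ of length $1/R$, let $U^+$ and $U^-$ be obtained by adding, respectively removing, an arc of length $1/K$ at both ends. Then
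\[
\sum_U\Bigl|\sigma(U^\pm)-\frac{\sigma(\Tt)}R\Bigr|\ll\sigma(\Tt)\frac RK+\Bigl(\frac KR\sum_{k=1}^K|\widehat\sigma(k)|^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix the sign and one arc $U_0$. Selberg's polynomials~\cite[Ch.\,1]{M} bound the indicator function of $U_0^\pm$ from above and below. They have degree at most $K$, mean $1/R+O(1/K)$ and coefficients $O(1/R)$. Translate one of them by $a/R$ and integrate against $\sigma$. The result is $\sigma(\Tt)(1/R+O(1/K))+P(a)$, where $P(a)=\sum_{0<|k|\leq K}z_ke(ka/R)$ and $z_k\ll|\widehat\sigma(k)|/R$. Parseval's identity modulo $R$, and Cauchy's inequality in each residue class, give $\sum_a|P(a)|^2\ll K\sum_k|z_k|^2$. Cauchy's inequality over $a$ concludes the proof.
\end{proof}

\section{Regular scales}\label{sec-scales}

Let $h_p=n_p$, $p$ or $f(n_p)$ in cases (a), (b) or (d), and put $\theta_p=\beta h_p\in\Tt$. Let $I_p\subset\Tt$ be the arc with centre $u_p/p$ and radius $c/p$. Every point of $I_p$ is within $(c+1)/p$ of $\theta_p$. For $0<x<1$, we have $\cN(Q,x)=\sum_{p\leq Q}\one_{I_p}(x)+O_x(1)$.

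A number $y$ has \emph{scale} $j$ if $2^j\leq y<2^{j+1}$. The scale $j$ has \emph{generation} $r$ if $2^r\leq j<2^{r+1}$. Whenever a scale $j$ is under discussion, $r$ denotes its generation, and
\[
N=2^j,\qquad F_j=\sum_{N\leq p<2N}\one_{I_p},\qquad m_j=\int F_j\,d\lambda\asymp\frac cj.
\]
The last constants are absolute, by Chebyshev's estimates. We may ignore finitely many scales and finitely many convergents, and we assume throughout that both are large.

Write $W(q)=[w_1,w_2]$, and put
\[
\omega(q)=\begin{cases}(\log\log q)^6&\text{in cases (a) and (b)},\\ \exp\bigl((\log q)(\log\log q)^{-2/3}\bigr)&\text{in case (d)}.\end{cases}
\]
With $\omega=\omega(q)$, the \emph{inner} window of $q$ is $[w_1\omega,w_2/\omega]$ and its \emph{outer} window is $[w_1/\omega,w_2\omega]$. Let $J_0$ be the set of $j$ such that $2^j$ lies in the inner window of some $q_l$. Let $J_1\supset J_0$ be the set of scales of the points of the outer windows of the $q_l$. Put
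\[
g_r=\sum_{\substack{j\in J_0\\2^r\leq j<2^{r+1}}}\frac1j\leq1,\qquad G_r=1+\sum_{s\leq r}g_s\ll r.
\]

Consider a family of integrable functions $Z$, each attached to a generation $r(Z)$. We call the family \emph{negligible} if $\sum_Z\|Z\|_1G_{r(Z)}^{-2/5}<+\infty$. Then $\sum_Z|Z(x)|G_{r(Z)}^{-2/5}$ converges almost everywhere, so that
\begin{equation}\label{eq-negl}
\sum_{r(Z)\leq r}|Z(x)|\ll_xG_r^{2/5}\quad\text{for almost all $x$},\qquad\sum_{r(Z)\leq r}\|Z\|_1\ll G_r^{2/5}.
\end{equation}
Since $G_r\ll r$ and $\sum g_rG_r^{-16/15}<+\infty$, a family is negligible as soon as
\begin{equation}\label{eq-crit}
\sum_{r(Z)=r}\|Z\|_1\ll r^{-2/3}(g_{r-2}+\cdots+g_{r+2})+r^{-2}.
\end{equation}

\begin{definition}[Regular scales]
In case (d), every $j\in J_0$ is \emph{regular}. In cases (a) and (b), a scale $j\in J_0$ is \emph{regular} if there is a convergent denominator $q'$ with
\begin{equation}\label{eq-qprime}
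N2^{-r^3}\leq q'\leq Nj^{-100}.
\end{equation}
We denote by $J$ the set of regular scales.
\end{definition}

\begin{lemma}\label{lm-discard}
\emph{(1)} Almost every $x$ lies in only finitely many arcs $I_p$ with $p$ of scale outside $J_1$.

\emph{(2)} The family $(F_j)_{j\in J_1\setminus J}$ is negligible.
\end{lemma}

\begin{proof}
(1) Put $y_l=\omega(q_l)\log q_l$ in cases (a) and (b), and $y_l=\omega(q_l)$ in case (d). Let $q_l\leq p<q_{l+1}$, with $p$ in no outer window. Then $p>q_ly_l$. Since $p$ lies below the outer window of $q_{l+1}$, we also have $|h_p|\ll q_{l+1}/y_{l+1}\leq q_{l+1}/y_l$; in case (a), this uses $n_p\ll p/\log p$. As $\beta$ is within $1/(q_lq_{l+1})$ of a multiple of $1/q_l$, the arc $I_p$ lies within $O(1/(q_ly_l))$ of such a multiple. For given $l$, the union of these arcs therefore has measure $O(1/y_l)$. Since $\log q_l\gg l$, we have $y_l\gg l(\log l)^6$, and the Borel--Cantelli Lemma applies.

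(2) We first treat $J_1\setminus J_0$. Put $\rho=r$ in cases (a) and (b), and $\rho=2^r$ in case (d). If $\log q\asymp2^r$, the inner window of $q$ contains $\gg\rho$ powers of $2$, while $\log\omega(q)\ll r^{-2/3}\rho$. Split $J_0$ into maximal runs of consecutive integers. A scale $j\in J_1\setminus J_0$ of generation $r$ is within $O(r^{-2/3}\rho)$ of an endpoint of a run. The inner window containing that endpoint supplies the run with $\gg\rho$ elements, all of generation between $r-2$ and $r+2$. Hence $O(2^r(g_{r-2}+\cdots+g_{r+2})/\rho)$ runs are involved. Since $m_j\ll2^{-r}$, we obtain \eqref{eq-crit}.

Now let $j\in J_0\setminus J$, so that we are in case (a) or (b). Some convergent denominator lies in $[N/j,Nj]$. The least $q_l>Nj^{-100}$ therefore satisfies $|\log_2q_l-j|\ll r$. Since \eqref{eq-qprime} fails, $\log_2(q_l/q_{l-1})\geq r^3/2$. There are $O(2^r/r^3)$ such indices $l$ with $\log_2q_l\leq2^{r+2}$, and each accounts for $O(r)$ scales. The sum of $m_j$ over these scales of generation $r$ is thus $O(r^{-2})$.
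\end{proof}

Primes of scale in $J_0$ lie in a window, and primes in a window have scale in $J_1$. Consequently, if $Q$ has scale $n$ and $n$ has generation $r$, then
\begin{equation}\label{eq-L}
2cL(Q)=\sum_{j\in J,\ j<n}m_j+O(G_r^{2/5}),\qquad1+L(Q)\asymp G_r.
\end{equation}

By the definition of the inner windows, for each regular $j$ there is a convergent denominator $q$ such that
\begin{align}
\frac qN+\frac N{jq}&\ll r^{-6}&&\text{in case (a)},\label{eq-qa}\\
\frac qN+\frac Nq&\ll jr^{-6}&&\text{in case (b)},\label{eq-qb}\\
NH\leq q&\leq N^2/H,\quad\text{where }H=\exp(jr^{-3/4}),&&\text{in case (d)}.\label{eq-qd}
\end{align}
Note that $H$ exceeds any fixed power of $j$. By the divisor bound, $\tau^*(X)\leq\exp(O(j/r))\leq H^{1/2}$ for $X\ll N^2$.

\section{Deterministic sequences}

This section contains the arithmetic part of the proof. Let $r_1<r_2<\cdots$ be the generations that contain a regular scale, and put $i_n=2^{r_n+1}$.

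\begin{proposition}\label{pr-key}
Let $j$ be a regular scale.

\emph{(1)} We have $\sum\lambda(I_p\cap I_{p'})\ll1/(jr)$, where the sum is over $p'<p$, with $p$ of scale $j$ and $p'$ of regular scale $i\geq j-4r^4$.

\emph{(2)} Let $i\leq j-3r^3$. In cases \emph{(a)} and \emph{(d)}, and under GRH in case \emph{(b)}, we have
\begin{equation}\label{eq-equi}
\|\E_iF_j-m_j\|_1\ll j^{-2}.
\end{equation}

\emph{(3)} Let $i\leq j-3r^3$. In case \emph{(b)}, we have $\|(\E_iF_j-\kappa m_j)^+\|_1\ll j^{-2}$ for some absolute constant $\kappa\geq1$.

\emph{(4)} In case \emph{(b)}, the bound \eqref{eq-equi} holds unconditionally if $r=r_n$ and $i=i_{n-20}$.
\end{proposition}

We begin with two reductions. Let $C(i,j)$ be the number of pairs $p'<p$, of scales $i$ and $j$, with $\|\theta_p-\theta_{p'}\|\leq(2c+2)2^{-i}$. Only these pairs contribute to (1), and each contributes $O(1/N)$. So (1) follows from
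\begin{equation}\label{eq-C}
C(i,j)\ll\frac N{jr^5}\qquad(i\in J,\ j-4r^4\leq i\leq j).
\end{equation}

Next, put $K=2^ij^2$ and $\sigma_j=\sum_{N\leq p<2N}(2c/p)\delta_{\theta_p}$. In (2), (3) and (4) we have $K\leq N/(c+1)$. Every dyadic arc $U$ of length $2^{-i}$ then satisfies
\begin{equation}\label{eq-sandwich}
\sigma_j(U^-)\leq\int_UF_j\,d\lambda\leq\sigma_j(U^+).
\end{equation}
By Lemma~\ref{lm-dyadic}, the bound \eqref{eq-equi} thus follows from
\begin{equation}\label{eq-V}
V:=\sum_{k=1}^K\Bigl|\sum_{N\leq p<2N}\frac{e(k\theta_p)}p\Bigr|^2\ll j^{-6}.
\end{equation}
By Jensen's inequality, it suffices to prove (2) and (3) for $i=j-3r^3$. For this value of $i$,
\begin{equation}\label{eq-K}
N^{1/2}\leq K\leq N2^{-2r^3}.
\end{equation}

\subsection{The rotation case}

The difference $h=n_p-n_{p'}$ is $O(N/j)$, and $n_{p'}$ takes $O(2^i/j)$ values. By Lemma~\ref{lm-bohr} and \eqref{eq-qa},
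\[
C(i,j)\ll\frac{2^i}j\Bigl(\frac N{j2^i}+\frac N{jq}+\frac q{2^i}\Bigr)\ll\frac N{jr^6}.
\]
This proves \eqref{eq-C}.

The next estimate holds in both cases (a) and (b). By \eqref{eq-qprime} and \eqref{eq-K}, each of $K/N$, $K/q'$ and $q'/N$ is at most $j^{-100}$. We apply Lemma~\ref{lm-bohr} with $X=Kg$ and $\delta=gy/N$, for $y=1,2,4,\ldots$. For every integer $g\geq1$, this gives
\begin{equation}\label{eq-min}
\sum_{k\leq K}\min\Bigl(\frac Ng,\frac1{\|kg\beta\|}\Bigr)^2\ll\sum_y\Bigl(\frac N{gy}\Bigr)^2\Bigl(\frac{Kgy}N+\frac{Kg}{q'}+\frac{gyq'}N\Bigr)\ll\frac{N^2}{gj^{100}}.
\end{equation}
In case (a), the $n_p$ are consecutive integers. By partial summation, the inner sum in \eqref{eq-V} is $\ll N^{-1}\min(N,\|k\beta\|^{-1})$. Hence \eqref{eq-min} with $g=1$ proves \eqref{eq-V}.

\subsection{The prime rotation case}

For each $h=p-p'\leq2N$, Proposition~\ref{pr-quoted} (1) leaves $O(r2^i/j^2)$ possible $p'$, since $h/\varphi(h)\ll r$. By Lemma~\ref{lm-bohr} and \eqref{eq-qb},
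\[
C(i,j)\ll\frac{r2^i}{j^2}\Bigl(\frac N{2^i}+\frac Nq+\frac q{2^i}\Bigr)\ll\frac N{jr^5}.
\]
This proves \eqref{eq-C}.

\begin{proof}[Proof of Proposition~\ref{pr-key} \emph{(3)}]
Take the weights of Proposition~\ref{pr-quoted} (2) with $D=N^{1/4}$, and put
\[
\sigma=\frac{2c}N\sum_{N\leq n<2N}\Bigl(\sum_{d\mid n}\gamma_d\Bigr)\delta_{n\beta}.
\]
Then $\sigma\geq\sigma_j$, and $\sigma(\Tt)\leq\kappa m_j$ for an absolute $\kappa\geq1$. By \eqref{eq-sandwich} and Lemma~\ref{lm-dyadic}, it is enough to show that $\sum_{k\leq K}|\widehat\sigma(k)|^2\ll j^{-6}$. Summing geometric progressions gives
\[
N|\widehat\sigma(k)|\ll\sum_{d\leq D}\min\Bigl(\frac Nd,\frac1{\|kd\beta\|}\Bigr).
\]
Given $k$, choose coprime $a,g$ with $1\leq g\leq2D$ and $|gk\beta-a|\leq1/(2D)$. If $g\nmid d$, then $\|kd\beta\|\geq\frac12\|da/g\|$, and these $d$ contribute $O(jD)$. If $d=gm$, then $\|kd\beta\|=m\|kg\beta\|$, and these $d$ contribute $O(j\min(N/g,\|kg\beta\|^{-1}))$. We square, sum over all possible $g$, and use \eqref{eq-min}:
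\[
N^2\sum_{k\leq K}|\widehat\sigma(k)|^2\ll j^2\Bigl(KD^2+\sum_{g\leq2D}\frac{N^2}{gj^{100}}\Bigr)\ll N^2j^{-97}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-key} \emph{(4)}]
Here $i\leq2^{-19}j$, so $K\leq N^{1/100}$. We claim that some convergent denominator $q$ satisfies
\[
K^2j^{20}\leq q\leq\frac N{Kj^{20}}.
\]
If $2^i\leq j$, then $K\leq j^3$, and we take $q'$ from \eqref{eq-qprime}. Otherwise $K^2j^{20}\leq2^{26i}$. In that case we choose a regular scale $j'$ of generation $r_{n-10}$, so that $512i\leq j'\leq j/512$. Applied to $j'$, condition \eqref{eq-qprime} gives a convergent denominator in $[2^{j'/2},2^{j'}]$, which proves the claim.

For $k\leq K$, choose coprime $a,m$ with $1\leq m\leq2q$ and $|mk\beta-a|<1/(2q)$. By \eqref{eq-cf}, we have $m\geq q/K$. Proposition~\ref{pr-quoted} (3) with $\alpha=k\beta$ and partial summation now give
\[
V\ll j^8K\Bigl(\frac Kq+N^{-2/5}+\frac qN\Bigr)\ll j^{-12}.\qedhere
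\]
\end{proof}

\subsection{The prime rotation case under GRH}\label{ssec-grh}

Let $q=q'$ be as in \eqref{eq-qprime}, and write $\beta=a/q+\eta$ with $(a,q)=1$ and $|\eta|\leq q^{-2}$. By \eqref{eq-K}, we have $KN|\eta|\leq1$. Partial summation and Minkowski's inequality therefore give
\[
V\ll N^{-2}\sup_{N\leq y\leq2N}\sum_{k\leq K}|S(k,y)|^2,\qquad S(k,y)=\sum_{N\leq p<y}(\log p)e(kap/q).
\]
Under GRH, for each character $\chi$ modulo $q$, the sum $\sum_{N\leq p<y}\chi(p)\log p$ equals $(y-N)\one_{\chi=\chi_0}+O(N^{1/2}j^2)$ (see~\cite[Ch.\,20]{D}). The primes that occur are coprime to $q$. Orthogonality of multiplicative characters, and then of additive characters, gives
\[
\sum_{k\ (\mathrm{mod}\ q)}\Bigl|S(k,y)-(y-N)\frac{c_q(k)}{\varphi(q)}\Bigr|^2\ll qNj^4,
\]
where $c_q$ is the Ramanujan sum. We have $|c_q(k)|/\varphi(q)\leq1/\varphi(g)$ with $g=q/(k,q)$, and each $g$ arises from at most $Kg/q$ values of $k\leq K$. As $K<q$, it follows that
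\[
V\ll\frac qNj^4+\frac Kq\sum_{g\leq q}\frac g{\varphi(g)^2}\ll j^{-96}.
\]

\subsection{The quadratic case}

Write $f=AX^2+BX+C$. For $1/N\leq\delta\leq1$, let $P(j,\delta)$ be the number of pairs $p'<p$, with $p$ of scale $j$, such that $\|\theta_p-\theta_{p'}\|\leq\delta$. With $n=n_p$ and $n'=n_{p'}$, put
\[
h=|f(n)-f(n')|=(n-n')\,|A(n+n')+B|.
\]
The last factor is $\asymp N/j$, and together with $h$ it determines the pair. So each $h\ll N^2/j^2$ arises $O(\Delta(h))$ times. For regular $j$, Lemma~\ref{lm-delta} and \eqref{eq-qd} give
\[
P(j,\delta)\ll\delta N^2j^{-4/3}.
\]
If $2^{j-i}\leq j^{2/9}$, this yields $C(i,j)\ll Nj^{-10/9}$. Otherwise, we sort the points $\theta_p$ and $\theta_{p'}$ into the dyadic arcs of length $2^{-i}$. Pairs counted by $C(i,j)$ lie $O(1)$ arcs apart, so Cauchy's inequality gives
\[
C(i,j)^2\ll\Bigl(\frac{2^i}j+P(i,2^{-i})\Bigr)\Bigl(\frac Nj+P(j,2^{-i})\Bigr)\ll N^2\bigl(2^{i-j}j^{-2}+j^{-7/3}\bigr)\ll N^2j^{-20/9}.
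\]
This proves \eqref{eq-C}. The bound \eqref{eq-V} follows by partial summation from \eqref{eq-K} and the next lemma, which completes the proof of Proposition~\ref{pr-key}.

\begin{lemma}\label{lm-weyl}
Let $N=2^j$, and assume that a convergent denominator $q$ satisfies \eqref{eq-qd}. For $N^{1/2}\leq K\leq N$, we have
\[
\sum_{k\leq K}\max_I\Bigl|\sum_{n\in I}e(k\beta f(n))\Bigr|^2\ll j^3\bigl(KN+N^2H^{-1/2}\bigr),
\]
where $I$ runs over the subintervals of $[1,2N]$.
\end{lemma}

\begin{proof}
By Weyl differencing, the $k$-th term is $\ll N+\sum_{m\leq2N}\min(N,\|2Akm\beta\|^{-1})$. With $X=4|A|KN$, the whole sum is therefore
\[
\ll KN+j\sum_{h\leq X}\Delta(h)\min(N,\|h\beta\|^{-1})\ll KN+j\sum_\delta\frac1\delta\sum_{\substack{h\leq X\\\|h\beta\|\leq\delta}}\Delta(h),
\]
where $\delta$ runs over the powers of $2$ in $[1/N,1]$. By Lemma~\ref{lm-delta}, this is $\ll j^3(X+\tau^*(X)(NX/q+q))$. We conclude since $NX/q+q\ll N^2/H$ and $\tau^*(X)\leq H^{1/2}$.
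\end{proof}

\section{Probabilistic results}

We now prove Theorems~\ref{th-main} and~\ref{th-sharp}. If $L(Q)$ is bounded, then so is $G_r$ by \eqref{eq-L}, and $\sum_{j\in J_1}m_j<+\infty$ by Lemma~\ref{lm-discard} (2). Together with Lemma~\ref{lm-discard} (1), this shows that $\cN(Q,x)$ is bounded for almost all $x$. From now on, we assume that $L(Q)\to+\infty$.

\subsection{Blocks}

In generation $r$ we select certain intervals of $4r^3$ consecutive scales, called \emph{gaps}. The first $4r^3$ scales form a gap. We cut the rest of the generation into intervals of length between $r^4$ and $2r^4$. In each of these, by the pigeonhole principle, we can choose a gap containing a proportion $O(1/r)$ of its regular scales. By \eqref{eq-crit}, the $F_j$ with $j$ regular and in a gap form a negligible family.

A \emph{block} is the set, possibly empty, of regular scales between two consecutive gaps. It lies in a single generation $r$ and has diameter at most $4r^4$. Let $B_1,B_2,\ldots$ be the blocks in increasing order. To a gap of generation $r$ that begins at the scale $s$, we attach the integer $s+r^3$. Let $e_{t-1}$ and $e_t$ be the integers attached to the gaps before and after $B_t$. Then
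\begin{equation}\label{eq-et}
e_{t-1}\leq j-3r^3,\qquad j+r^3\leq e_t\qquad(j\in B_t).
\end{equation}

For $p$ of scale $j$, let $I'_p$ be the union of the dyadic arcs of length $2^{-j-r^3}$ contained in $I_p$. Let $\xi_t$ be the indicator function of the union of the $I'_p$ with scale in $B_t$. It is constant on dyadic arcs of length $2^{-e_t}$. Put
\[
X_t=\sum_{j\in B_t}F_j,\qquad\mu_t=\sum_{j\in B_t}m_j,\qquad M_n=\sum_{t\leq n}\mu_t,\qquad\rho_t=\E_{e_{t-1}}\xi_t.
\]
Note that $\mu_t\ll r^42^{-r}\to0$. Summing over primes with scale in $B_t$, we have
\[
0\leq X_t-\xi_t\leq\sum_p\one_{I_p\setminus I_p'}+\sum_{p'<p}\one_{I_p\cap I_{p'}}.
\]
Proposition~\ref{pr-key} (1) then gives $\|X_t-\xi_t\|_1\ll\sum_{j\in B_t}1/(jr)$, so the family $(X_t-\xi_t)$ is negligible.

Let $n=n(Q)$ be the largest index such that the gap after $B_n$ begins at or before the scale of $Q$. This index takes every large value. The block $B_{n+1}$ contributes at most $1+(X_{n+1}-\xi_{n+1})$ to $\cN(Q,x)$. Hence Lemma~\ref{lm-discard}, \eqref{eq-negl} and \eqref{eq-L} show that, for almost all $x$,
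\begin{equation}\label{eq-reduce}
\cN(Q,x)=\sum_{t\leq n}\xi_t(x)+O_x(M_n^{2/5}),\qquad2cL(Q)=M_n+O(M_n^{2/5}).
\end{equation}

\subsection{The conditional probabilities}

Put $\rho_t^*=\min(\rho_t,\kappa\mu_t)$. Since $\xi_t\leq X_t$, it follows from \eqref{eq-et} and Proposition~\ref{pr-key} (2), (3) that $(\rho_t-\rho_t^*)$ is negligible in all cases.

\begin{lemma}\label{lm-comp}
The following hold almost everywhere.

\emph{(1)} In cases \emph{(a)} and \emph{(d)}, and under GRH in case \emph{(b)}, we have $\sum_{t\leq n}(\rho_t-\mu_t)=O_x(M_n^{2/5})$.

\emph{(2)} In case \emph{(b)}, we have $|\sum_{t\leq n}(\rho_t-\mu_t)|\leq C_0\sqrt{cM_n\log\log M_n}$ for all large $n$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
(1) By \eqref{eq-et} and Proposition~\ref{pr-key} (2),
\[
\|\rho_t-\mu_t\|_1\leq\|X_t-\xi_t\|_1+O\Bigl(\sum_{j\in B_t}j^{-2}\Bigr).
\]
So $(\rho_t-\mu_t)$ is negligible, and we apply \eqref{eq-negl}.

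(2) We may replace $\rho_t$ by $\rho_t^*$. With sums over the blocks of generation $r_m$, put
\[
Z_m=\sum_t(\rho_t^*-\mu_t),\qquad A_m=\sum_t\mu_t,\qquad Z'_m=\E_{i_{m-20}}Z_m.
\]
We have $|Z_m|\leq\kappa A_m$, and $A_m\ll c$ with an absolute constant. The blocks of generation $r_m$ satisfy $i_{m-20}\leq e_{t-1}\leq i_m$. Therefore $Z_m$ is constant on dyadic arcs of length $2^{-i_m}$, and $\E_{i_{m-20}}\rho_t=\E_{i_{m-20}}\xi_t$. By Proposition~\ref{pr-key} (4),
\[
\|Z'_m\|_1\leq\sum_t\bigl(\|\rho_t-\rho_t^*\|_1+\|X_t-\xi_t\|_1\bigr)+O(2^{-r_m}),
\]
so $(Z'_m)$ is negligible.

When $m$ runs over one residue class modulo $20$, the $Z_m-Z'_m$ are martingale differences bounded by $2\kappa A_m$. Let $m(s)$ be the last index with $\sum_{m\leq m(s)}A_m\leq2^s$. Then $\sum_{m\leq m(s)}A_m^2\ll c2^s$. By Proposition~\ref{pr-mart} (2), for a suitable absolute $C_1$, the partial sums of $Z_m-Z'_m$ up to $m(s)$ are all at most $C_1\sqrt{c2^s\log s}$ in absolute value, outside a set of measure $O(s^{-2})$. The Borel--Cantelli Lemma now gives the claim when $B_n$ is the last block of a generation. An incomplete generation contributes only $O(1)$.
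\end{proof}

\subsection{Proof of Theorems~\ref{th-main} and~\ref{th-sharp}}

The sums $S_n=\sum_{t\leq n}(\xi_t-\rho_t)$ form a martingale with increments bounded by $1$. As $\xi_t$ takes only the values $0$ and $1$, the conditional variances are $\rho_t(1-\rho_t)$. By Lemma~\ref{lm-comp}, we have $\sum_{t\leq n}\rho_t\sim M_n$ almost everywhere. Moreover $\rho_t^2\leq\kappa\mu_t\rho_t+(\rho_t-\rho_t^*)$ and $\mu_t\to0$, so $\sum_{t\leq n}\rho_t^2=o(M_n)$ almost everywhere. Thus Proposition~\ref{pr-mart} (1) applies to $S_n$. By \eqref{eq-reduce},
\[
\cN(Q,x)-2cL(Q)=S_n(x)+\sum_{t\leq n}(\rho_t(x)-\mu_t)+O_x(M_n^{2/5}),\qquad M_n\sim2cL(Q).
\]
The two parts of Lemma~\ref{lm-comp} now give the two parts of Theorem~\ref{th-sharp}. In particular $\ell_\pm$ are unconditionally finite in all three cases, which is the formula of Theorem~\ref{th-main}. Taking $c=1,1/2,1/3,\ldots$ shows that $\lambda(\cA(\bs u))=1$.\qed

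\section{Twisted approximation along the squares}

We prove Theorem~\ref{th-squares}. Let $N=2^j$ be large, and put
\[
S_j(k)=\sum_{n\leq N}e(k\beta n^2),\qquad V_j(K)=\sum_{1\leq k\leq K}|S_j(k)|^2.
\]
Under our hypothesis on $\beta$, Heath-Brown~\cite[Th.\,2]{HB} proved that
\[
R(X):=\frac1N\bigl|\{m<n\leq N\,\mid\,\|\beta(m^2-n^2)\|\leq X/N\}\bigr|=X+O(X^{7/8})\qquad(1\leq X\leq\log N).
\]
The function $T_\delta(x)=(1-\|x\|/\delta)^+$ has Fourier coefficients $\delta(\sin(\pi k\delta)/(\pi k\delta))^2$. For $\delta=X/N$, we have
\[
\sum_{k\in\Zz}\widehat T_\delta(k)|S_j(k)|^2=N+\frac{2N}X\int_0^XR(t)dt.
\]
The right side is $O(N)$ for $X\leq1$, and is $NX+O(NX^{7/8})$ for $1\leq X\leq\log N$. The term $k=0$ equals $NX$. Taking $K=N/(2X)$, and using monotonicity for smaller $K$, we obtain for all $K\geq1$
\begin{equation}\label{eq-V1}
V_j(K)\ll N^2\bigl(K/N+(K/N)^{1/8}+j^{-1/8}\bigr).
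\end{equation}
Since $q_{l+1}\ll q_l^{5/4}$, there is a convergent denominator in $[N^{6/5},N^{8/5}]$. So Lemma~\ref{lm-weyl} gives
\begin{equation}\label{eq-V2}
V_j(K)\ll N^2j^{-97}\qquad(K\leq Nj^{-100}).
\end{equation}

Put $\delta_j=\min(\psi(2^j),2^{-j})$ and $v_j=2^j\delta_j\leq1$, so that $\sum v_j=+\infty$. We keep only the large $j$ with $v_j\geq j^{-2}$, which preserves the divergence. The function $\Phi_j(x)=\sum_{n\leq2^j}T_{\delta_j}(x-\beta n^2)$ has mean $v_j$. Let $i\leq j$ and $K_s=2^s/\delta_i$. By \eqref{eq-V1}, we have $V_i(K_s)\ll2^iK_s$. Parseval's identity and Cauchy's inequality then give
\[
|\mathrm{Cov}(\Phi_i,\Phi_j)|\ll\delta_i\delta_j\sum_{s\geq0}4^{-s}\sqrt{V_i(K_s)V_j(K_s)}\ll v_j\sum_{s\geq0}2^{-3s/2}\Bigl(\frac{v_iV_j(K_s)}{N^2}\Bigr)^{1/2}.
\]
As $K_s/N=2^{s+i-j}/v_i$, the bound \eqref{eq-V1} shows that
\[
v_iV_j(K_s)/N^2\ll2^s\bigl(2^{(i-j)/8}+j^{-1/8}\bigr).
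\]
The covariance is therefore $\ll v_j(2^{(i-j)/16}+j^{-1/16})$. If $2^{j-i}\geq j^{110}$, we use \eqref{eq-V2} instead for the terms with $2^s\leq j^8$, and the covariance is $\ll v_jj^{-8}$. Only $O(\log j)$ values of $i$ are not of this kind, so
\[
\sum_{i\leq j}|\mathrm{Cov}(\Phi_i,\Phi_j)|\ll v_j.
\]

Thus the variance of $\sum_{j\leq n}\Phi_j$ is bounded by a constant times its mean. By Chebyshev's inequality, $\sum_j\Phi_j(x)=+\infty$ for almost all $x$. If $\Phi_j(x)>0$, then some $n\leq2^j$ satisfies $\|\beta n^2-x\|<\delta_j\leq\psi(n)$. Since $\delta_j\to0$, infinitely many different $n$ arise in this way, unless $x$ is itself one of the points $\beta n^2$.\qed

\end{document}
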